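\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathbf L}
\newcommand{\VV}{\mathbf V}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Lg}{Log}
\DeclareMathOperator{\sgn}{sgn}

\title[Serre closures of Banach and Hilbert spaces]{The levels of the Serre closure of Banach spaces, and the Serre closure of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every level of the Serre closure of $p$-Banach spaces, $0<p\leq1$. A quasi-Banach space is a quotient of a subspace of an iterated extension of $k+1$ $p$-Banach spaces if and only if
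$$
\|x_1+\dots+x_n\|^p\leq M\sum_{i\leq n}(1+\log i)^k\|x_i\|^p
$$
for some $M$ and all finite families. This follows from a general law: taking extensions convolves the Orlicz functions that measure convexity. We show that the growth of the sum constants $c(n;X)$ does not determine the level, and that the exact loss is a power of $\log\log\log n$.

We also determine the Serre closure of Hilbert spaces. It consists of the Banach spaces on which $n$ rounds of plane rotations have norm bounded by a power of $n$. In particular, it contains the $2$-convexified Tsirelson space.
\end{abstract}

\maketitle

\section{Introduction}

Notation not explained here is fixed in Section~\ref{sec:gauges}.

A class of quasi-Banach spaces is a Serre class if it is stable under subspaces, quotients and extensions. The Serre closure $\langle\mathbf D\rangle$ of a class $\mathbf D$ is reached by applying these three operations, denoted $\mathscr S,\mathscr Q,\mathscr E$, repeatedly. Let $\mathbf B$, $\mathbf B_p$ and $\mathbf H$ be the classes of Banach, $p$-Banach and Hilbert spaces, and put
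$$
c(n;X)=\sup\frac{\|x_1+\dots+x_n\|}{\|x_1\|+\dots+\|x_n\|}.
$$
Cabello S\'anchez, Castillo, Mart\'inez-Boh\'orquez and Navarro Garmendia \cite{ccmn} recently described $\langle\mathbf B\rangle$. Their theorem says that $X\in\langle\mathbf B\rangle$ if and only if $c(n;X)\lesssim\log^kn$ for some $k$, if and only if $X$ is a quotient of an Orlicz space $\ell(I,f_{1,l})$ for some $l$. Here and below $f_{p,a}(t)\sim t^p\log^a(e/t)$.

This describes the closure as a whole, but it does not tell how many extensions a given space requires. Our first result does, for every $p$.

\begin{thmA}
Let $0<p\leq1$ and let $k\geq0$ be an integer. The following conditions on a quasi-Banach space $X$ are equivalent:
\begin{enumerate}
\item $X$ is a quotient of a subspace of an iterated extension of $k+1$ $p$-Banach spaces.
\item There is $M$ such that $\|\sum_{i\leq n}x_i\|^p\leq M\sum_{i\leq n}(1+\log i)^k\|x_i\|^p$ for all $n$ and all $x_1,\dots,x_n\in X$.
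\item $X$ is a quotient of $\ell(I,f_{p,k})$ for some set $I$.
\end{enumerate}
These classes increase strictly with $k$, and $(\mathscr{SQE})^m\mathbf B_p$ is the one with $k=2^m-1$.
\end{thmA}

Logarithms play no special role in the proof. Let $\LL(f)$ be the class of spaces that are convex with respect to a concave submultiplicative Orlicz function $f$. We prove in Theorem~\ref{thm:conv} that, for any two such functions,
$$
\mathscr{SQE}\big(\LL(f),\LL(g)\big)=\LL(f*g),\qquad (f*g)(t)\sim\int_t^1f(s)\,g(t/s)\,\frac{ds}s\quad(t\leq\tfrac12).
$$

For $p=1$ one would like to replace (2) by $c(n;X)\lesssim\log^kn$, that is, to take $l=k$ in the theorem of \cite{ccmn}. This is impossible for every $k>0$, and we can say by how much it fails. Put $\Lg_1t=1+\log t$ and $\Lg_{r+1}=\Lg_1\circ\Lg_r$.

\begin{thmB}
Let $a>0$. If $c(n;X)\lesssim\log^an$, then for every $s>a$ there is $M$ such that
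$$
\Big\|\sum_{i\leq n}x_i\Big\|\leq M\sum_{i\leq n}(\Lg_1i)^a(\Lg_3i)^s\|x_i\|
$$
for all finite families in $X$. There is a quasi-Banach space with $c(n;X)\sim\log^an$ in which this fails for $s=a$. That space is not a quotient of any $\ell(I,f_{1,a})$.
\end{thmB}

The description of $\langle\mathbf H\rangle$ is left open in \cite[Section 6.5]{ccmn}. To find the right invariant, think of $c(2^n;X)$ as measuring $n$ rounds of additions of disjoint pairs of vectors, and replace additions by rotations. Precisely, call a unitary (in the real case, orthogonal) matrix a \emph{layer} if it has at most two nonzero entries in each row and each column. For a Banach space $X$ put
$$
h(n;X)=\sup\big\|U_n\cdots U_1:\ell_2^d(X)\to\ell_2^d(X)\big\|,
$$
where the supremum runs over all $d$ and all $d\times d$ layers $U_1,\dots,U_n$.

\begin{thmC}
A Banach space $X$ belongs to the Serre closure of Hilbert spaces if and only if $h(n;X)\lesssim n^k$ for some $k$.
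\end{thmC}

We deduce that a Banach lattice lies in $\langle\mathbf H\rangle$ exactly when it and its dual have polylogarithmic type $2$ constants. Hence the $2$-convexified Tsirelson space belongs to $\langle\mathbf H\rangle$, which answers a question raised at the end of \cite{ccmn}.

Theorem A is proved in Sections \ref{sec:gauges}--\ref{sec:trunc}. The upper estimate comes from adding vectors in an order adapted to their sizes, and the matching extensions come from a truncation map. Theorem B rests on a self-similar construction, given in Section~\ref{sec:loss}. Section~\ref{sec:hilbert} proves Theorem C and can be read independently.

\medskip

The closest earlier results are the following. The case $p=k=1$ of Theorem~A is due to Kalton \cite{kalton81}, who also studied extensions of $p$-Banach spaces by $q$-Banach spaces \cite{kalton78,kalton81}. For $p=1$, the implication $(3)\Rightarrow(1)$ is stated in \cite[Proposition 5.4]{ccmn}; see the remark ending Section~\ref{sec:trunc}. In the other direction, \cite[Proposition 3.4 and Corollary 4.7]{ccmn} lead from (1) to (3) with any exponent larger than $k$, and bound $c(n;X)$ on $(\mathscr{SQE})^m\mathbf B$ by $\log^{2^m-1+\varepsilon}n$. For $p<1$ only a version with unspecified exponents is stated there. Convexity with respect to an Orlicz function is an instance of Turpin's galbs \cite{turpin}; see also \cite{ab}. Theorem C is in the spirit of Pisier's description of the subquotients of $\theta$-Hilbertian spaces \cite{pisier10}, and like that result it uses a duality theorem of Hernandez \cite{hernandez}. Other borrowed ideas are credited where they appear.

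\section{Gauges and Orlicz spaces --- Proof of $(2)\Longleftrightarrow(3)$}\label{sec:gauges}

The ground field $\K$ is $\mathbb R$ or $\mathbb C$, and subspaces are closed. We write $u\lesssim v$ if $u\leq Kv$ for a constant $K$, and $u\sim v$ if also $v\lesssim u$. Except in Section~\ref{subsec:fact}, classes of spaces are closed under isomorphism.

We keep the notation of \cite{ccmn}. Thus $\mathscr E(\mathbf D,\mathbf E)$ consists of the spaces $Z$ having a subspace $Y\in\mathbf E$ with $Z/Y\in\mathbf D$, and $\mathscr E\mathbf D=\mathscr E(\mathbf D,\mathbf D)$. The iterated extensions are given by $\mathbf D^{(1)}=\mathbf D$ and $\mathbf D^{(k+1)}=\mathscr E(\mathbf D,\mathbf D^{(k)})$. One has $\mathscr{SQ}=\mathscr{QS}$ and $\langle\mathbf D\rangle=\bigcup_m(\mathscr{SQE})^m\mathbf D$; see \cite[Section 2]{ccmn}.

\subsection{Gauges}

\begin{defn}
A \emph{gauge} is a continuous concave function $f:[0,\infty)\to[0,1]$ such that $f(0)=0$, $f(t)=1$ for $t\geq1$, and $f(st)\lesssim f(s)f(t)$ for $s,t\in[0,1]$. We write $f[j]=f(2^{-j})$.
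\end{defn}

A gauge is nondecreasing and subadditive, and $f(t)\geq t$ on $[0,1]$. Its values at the points $2^{-j}$ determine it up to a factor $2$. If $s_0>0$ is small, then $f(s_0t)\leq f(t)/2$ for all $t\leq1$. Hence there is $\delta>0$ such that, for $s,t\in[0,1]$,
\begin{equation}\label{eq:decay}
f(st)\lesssim s^\delta f(t)\qquad\text{and}\qquad\sum_{j:\,2^{-j}\leq t}f[j]\lesssim f(t).
\end{equation}
We define the convolution of two gauges by
$$
(f*g)(t)=\frac1\sigma\sum_{j\geq0}f[j]\,g(2^jt),\qquad\text{where }\sigma=\sum_{j\geq0}f[j].
$$

\begin{lemma}
The function $f*g$ is a gauge, and
\begin{equation}\label{eq:conv}
(f*g)[n]\sim\sum_{j=0}^nf[j]\,g[n-j].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:decay} the terms with $j>n$ contribute $\lesssim f[n]=f[n]g[0]$, which gives \eqref{eq:conv}. Of the properties of a gauge, only submultiplicativity needs proof. Each $j\leq n+n'$ can be written as $i+i'$ with $0\leq i\leq n$ and $0\leq i'\leq n'$, and then $f[j]g[n+n'-j]\lesssim f[i]g[n-i]\,f[i']g[n'-i']$. Now sum over $j$.
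\end{proof}

So convolution is commutative and associative up to equivalence, and $f\lesssim f*g$. Also, \eqref{eq:conv} gives the integral formula of the introduction.

\begin{defn}
A quasi-Banach space $X$ is \emph{$f$-convex} if the finite sums $\sum x_i$ with $\|x_i\|\leq1$ and $\sum f(\|x_i\|)\leq1$ form a bounded set. The class of such spaces is denoted by $\LL(f)$.
\end{defn}

By \eqref{eq:decay} and rescaling, if $X$ is $f$-convex then for every $K$ there is $K'$ such that
\begin{equation}\label{eq:KK}
\|x_i\|\leq Kt_i,\quad t_i\leq1,\quad\sum f(t_i)\leq K\quad\Longrightarrow\quad\Big\|\sum x_i\Big\|\leq K'.
\end{equation}
It follows that $\LL(f)$ is closed under isomorphisms, subspaces and quotients, and that equivalent gauges define the same class.

For $0<p\leq1$ and real $a\geq0$, let $f_{p,a}$ be equal on $[0,1]$ to $\int_0^ts^{p-1}\log^a(e/s)\,ds$, normalized to be $1$ at $t=1$. The integrand is nonincreasing, $f_{p,a}(t)\sim t^p\log^a(e/t)$, and $\log(e/st)\leq\log(e/s)\log(e/t)$. So $f_{p,a}$, continued by $1$, is a gauge. Since $\sum_{j\leq n}(1+j)^a(1+n-j)^b\sim(1+n)^{a+b+1}$, we have
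\begin{equation}\label{eq:logs}
f_{p,a}*f_{p,b}\sim f_{p,a+b+1}.
\end{equation}
The next lemma is the comparison of Orlicz and Lorentz sums used in \cite{kalton81} and \cite[Lemma 4.1]{ccmn}.

\begin{lemma}\label{lem:lorentz}
$X$ is $f_{p,a}$-convex if and only if $\|\sum x_i\|^p\lesssim\sum(1+\log i)^a\|x_i\|^p$ for finite families in $X$. In particular $\LL(f_{p,0})=\mathbf B_p$.
\end{lemma}

\begin{proof}
Put $s_i=\|x_i\|^p$ and suppose $s_i\leq 1$. If $\sum s_i\log^a(e/s_i)\leq K$, arrange the $s_i$ in decreasing order. Then $s_i\leq K/i$, so $1+\log i\lesssim\log(e/s_i)$ and $\sum s_i(1+\log i)^a\lesssim1$. This proves sufficiency. For necessity, consider separately $s\geq i^{-4}$ and $s<i^{-4}$ to see that
$$
s\log^a(e/s)\lesssim s(1+\log i)^a+i^{-2}\qquad(0<s\leq1),
$$
and apply \eqref{eq:KK}.
\end{proof}

\subsection{Weighted Orlicz spaces}
Let $\mu=(\mu_i)_{i\in I}$ be strictly positive weights on a set $I$, and put
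$$
B=\Big\{x\in\K^I:\ \|x\|_\infty\leq1,\ \sum_i\mu_if(|x_i|)\leq1\Big\}.
$$
Let $\ell(\mu,f)=\bigcup_{t>0}tB$, and let $\|\cdot\|$ be the Minkowski functional of $B$. By \eqref{eq:decay}, for every $K$ there is $K'$ such that
\begin{equation}\label{eq:modular}
\|x\|_\infty\leq K,\quad\sum_i\mu_if(|x_i|)\leq K\quad\Longrightarrow\quad\|x\|\leq K'.
\end{equation}
Since $f$ is subadditive, $\|\cdot\|$ is a quasinorm. The set $B$ is closed under pointwise limits, so it is the closed unit ball and $\ell(\mu,f)$ is complete. When all the weights are $1$ we obtain the usual Orlicz space $\ell(I,f)$, in which the finitely supported vectors are dense.

The following fact is standard in the theory of galbs. Together with Lemma~\ref{lem:lorentz}, it gives $(2)\Leftrightarrow(3)$.

\begin{proposition}\label{prop:free}
Every $\ell(\mu,f)$ is $f$-convex. A quasi-Banach space is $f$-convex if and only if it is a quotient of some $\ell(I,f)$.
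\end{proposition}

\begin{proof}
Let $x=\sum t_nx_n$, with $x_n\in B$, $t_n\in[0,1]$ and $\sum f(t_n)\leq1$. Then $\|x\|_\infty\leq\sum t_n\leq1$ and
$$
\sum_i\mu_if(|x(i)|)\lesssim\sum_nf(t_n)\sum_i\mu_if(|x_n(i)|)\leq1,
$$
so $\|x\|\lesssim1$ by \eqref{eq:modular}. If $X$ is $f$-convex and $I$ is its unit ball, the linear map $e_x\mapsto x$ is bounded on the finitely supported vectors of $\ell(I,f)$. It extends to an operator onto $X$.
\end{proof}

\section{Sums in an extension --- Proof of $(1)\Longrightarrow(2)$}\label{sec:upper}

In an extension, each addition of two vectors produces an error that lies in the subspace. The argument of \cite[Lemma 3.3]{ccmn} organizes the additions along a balanced tree. We let the sizes of the vectors choose the tree, much as in Huffman coding, and then add all the errors at once.

\begin{proposition}\label{prop:upper}
If $Y\subset Z$ is $g$-convex and $Z/Y$ is $f$-convex, then $Z$ is $f*g$-convex.
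\end{proposition}

\begin{proof}
Let $\pi:Z\to Z/Y$ be the quotient map. Take finitely many nonzero $z_i\in Z$ with $\|z_i\|\leq1$ and $\sum(f*g)(\|z_i\|)\leq1$. Choose integers $n_i\geq0$ with $2^{-n_i-1}<\|z_i\|\leq2^{-n_i}$. For $l\geq0$ put
$$
I_l=\{i:n_i\geq l\},\qquad m_l(A)=\sum_{i\in A}f[n_i-l]\quad(A\subset I_l).
$$
By \eqref{eq:conv} there is $K\geq1$, depending only on $f$ and $g$, such that
\begin{equation}\label{eq:mass}
\sum_{l\geq0}g[l]\,m_l(I_l)=\sum_i\sum_{l\leq n_i}g[l]\,f[n_i-l]\leq K.
\end{equation}
Call $A\subset I_l$ \emph{$l$-small} if $m_l(A)\leq K$. Singletons of $I_l$ are $l$-small, and $I_0$ is $0$-small. On subsets of $I_{l+1}$ we have $m_l\leq m_{l+1}\leq2m_l$, so $(l+1)$-small sets are $l$-small.

Put $z_{\{i\}}=z_i$. For $|A|\geq2$ let $z_A$ be a lifting of $\sum_{i\in A}\pi z_i$ with at most twice its quasinorm. Applying \eqref{eq:KK} in $Z/Y$ to the vectors $2^l\pi z_i$, we get
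\begin{equation}\label{eq:small}
\|z_A\|\lesssim2^{-l}\qquad\text{whenever $A$ is $l$-small.}
\end{equation}

We now construct partitions of $I_l$ into $l$-small blocks, for $l$ descending from $\max n_i$ to $0$. Stage $l$ starts with the partition of $I_{l+1}$ already obtained, together with the singletons of $I_l\setminus I_{l+1}$. As long as two blocks have an $l$-small union, we merge them.

When stage $l$ ends, at most one block has $m_l\leq1/2$, so at most $1+2m_l(I_l)$ blocks remain. The number of mergers in stage $l$ is at most the number of blocks at its start, which is at most
\begin{equation}\label{eq:count}
1+2m_{l+1}(I_{l+1})+|I_l\setminus I_{l+1}|\leq1+4m_l(I_l).
\end{equation}
Stage $0$ ends with the single block $I_0$.

To the merger of $A$ and $A'$ attach the vector $y=z_A+z_{A'}-z_{A\cup A'}\in Y$. Telescoping gives
$$
\sum_iz_i=z_{I_0}+\sum_{\text{mergers}}y.
$$
By \eqref{eq:small}, $\|z_{I_0}\|\lesssim1$, and $\|y\|\lesssim2^{-l}$ for a merger of stage $l$. Moreover $\sum_lg[l](1+4m_l(I_l))\lesssim1$ by \eqref{eq:decay} and \eqref{eq:mass}. In view of \eqref{eq:count}, we may apply \eqref{eq:KK} in $Y$ to obtain $\|\sum y\|\lesssim1$.
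\end{proof}

\section{Truncation as a quasilinear map --- Proof of $(3)\Longrightarrow(1)$}\label{sec:trunc}

We use the standard construction of extensions; see \cite{kp,hmbst}. Let $X,Y$ be quasi-Banach spaces, and let $W$ be a linear space containing $Y$. A homogeneous map $F:X\to W$ is quasilinear from $X$ to $Y$ if $F(x+x')-Fx-Fx'$ always lies in $Y$ and has quasinorm $\lesssim\|x\|+\|x'\|$. In that case
$$
Y\oplus_FX=\{(w,x)\in W\times X:w-Fx\in Y\},\qquad\|(w,x)\|=\|w-Fx\|+\|x\|,
$$
is a quasi-Banach space. It contains $Y$, with quotient $X$.

Our map $F$ is a truncation, like the differentials of real interpolation \cite{jrw}.

\begin{proposition}\label{prop:lower}
Let $f,g$ be gauges and let $\mu$ be a weight on $I$. Define a weight on $I\times\{0,1,2,\dots\}$ by $\nu(i,j)=\mu_if[j]$. Then $\ell(\mu,f*g)$ embeds into an extension with subspace $Y=\ell(\nu,g)$ and quotient $X=\ell(\mu,f)$.
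\end{proposition}

\begin{proof}
Let $W$ be the space of all scalar functions on $I\times\{0,1,\dots\}$, and regard $\nu$ as a measure. For $x\in X$ define
$$
Jx(i,j)=2^jx_i,\qquad E_x=\{|Jx|>\|x\|_X\},\qquad Fx=(1-1_{E_x})\,Jx.
$$
Then $J$ is linear, $F$ is homogeneous, and $\|Fx\|_\infty\leq\|x\|_X$. The set $E_0$ is empty, and for $x\neq0$ we have, by \eqref{eq:decay},
\begin{equation}\label{eq:Ex}
\nu(E_x)=\sum_i\mu_i\sum_{j:\,2^{-j}<|x_i|/\|x\|_X}f[j]\lesssim\sum_i\mu_if\Big(\frac{|x_i|}{\|x\|_X}\Big)\leq1.
\end{equation}
Suppose $\|x\|_X+\|x'\|_X=1$. The function $F(x+x')-Fx-Fx'$ is bounded by a constant. It vanishes outside $E_x\cup E_{x'}\cup E_{x+x'}$, whose measure is also bounded by a constant. By \eqref{eq:modular} it has quasinorm $\lesssim1$ in $Y$. So $F$ is quasilinear from $X$ to $Y$.

We check that $x\mapsto(0,x)$ embeds $\ell(\mu,f*g)$ into $Y\oplus_FX$. By the definition of convolution, $\int g(|Jx|)\,d\nu=\sigma\sum_i\mu_i(f*g)(|x_i|)$. Since $g\leq1$, every $x\in X$ satisfies
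\begin{equation}\label{eq:sandwich}
\int g(|Fx|)\,d\nu\leq\sigma\sum_i\mu_i(f*g)(|x_i|)\leq\int g(|Fx|)\,d\nu+\nu(E_x).
\end{equation}
Let $x$ be in the unit ball of $\ell(\mu,f*g)$. Then $\|x\|_X\lesssim1$ because $f\lesssim f*g$. Hence $\|Fx\|_\infty\lesssim1$, and $\|Fx\|_Y\lesssim1$ by \eqref{eq:sandwich} and \eqref{eq:modular}. Conversely, suppose $\|Fx\|_Y+\|x\|_X\leq1$. Then $\|x\|_\infty\leq1$, and \eqref{eq:Ex}, \eqref{eq:sandwich} and \eqref{eq:modular} show that $x$ has quasinorm $\lesssim1$ in $\ell(\mu,f*g)$.
\end{proof}

Write $f^{*1}=f$ and $f^{*(k+1)}=f*f^{*k}$.

\begin{theorem}\label{thm:conv}
For all gauges $f,g$ and all integers $k\geq1$ and $m\geq0$:
\begin{itemize}
\item[(a)] $\mathscr{SQE}(\LL(f),\LL(g))=\LL(f*g)$.
\item[(b)] $\mathscr{SQ}\big(\LL(f)^{(k)}\big)=\LL(f^{*k})$.
\item[(c)] $(\mathscr{SQE})^m\LL(f)=\LL(f^{*2^m})$, and $\langle\LL(f)\rangle=\bigcup_k\LL(f^{*k})$.
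\end{itemize}
\end{theorem}

\begin{proof}
In (a) and (b), the inclusion $\subset$ follows from Proposition~\ref{prop:upper}. The other inclusion in (a) follows from Propositions \ref{prop:free} and \ref{prop:lower}. Part (c) follows from (a) by induction.

To finish (b) it suffices to show that, for every weight $\mu$, the space $\ell(\mu,f^{*k})$ embeds into a member of $\LL(f)^{(k)}$. This is clear for $k=1$. Assume it for $k$. By Proposition~\ref{prop:lower}, $\ell(\mu,f^{*(k+1)})$ embeds into an extension $Z$ with subspace $Y=\ell(\nu,f^{*k})$ and quotient $\ell(\mu,f)$. By hypothesis $Y$ embeds into some $Y'\in\LL(f)^{(k)}$. The pushout $(Y'\oplus Z)/\{(y,-y):y\in Y\}$ contains a copy of $Z$. It is an extension with subspace $Y'$ and quotient $\ell(\mu,f)$, so it belongs to $\LL(f)^{(k+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $f=f_{p,0}$, so that $\LL(f)=\mathbf B_p$ and $f^{*(k+1)}\sim f_{p,k}$ by \eqref{eq:logs}. By Theorem~\ref{thm:conv}(b), Lemma~\ref{lem:lorentz} and Proposition~\ref{prop:free}, each of (1), (2), (3) says that $X\in\LL(f_{p,k})$. Theorem~\ref{thm:conv}(c) identifies $(\mathscr{SQE})^m\mathbf B_p$. Finally, in $\ell(\mathbb N,f_{p,a})$ we have
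\begin{equation}\label{eq:fund}
\|e_i\|=1,\qquad\|e_1+\dots+e_n\|^p\sim n(1+\log n)^a,
\end{equation}
so $\ell(\mathbb N,f_{p,k+1})$ fails (2).
\end{proof}

\begin{remark*}
For $p=1$, an embedding of $\ell(\mathbb N,f_{1,k})$ into a derived space of complex interpolation is stated in \cite[Proposition 5.4]{ccmn}. The proof there uses that $\varphi_j\circ\varphi_i/\varphi_{i+j}$ tends to $0$ at the origin, where $\varphi_i(t)=t\log^i(1/t)$, but this quotient tends to $1$. Our proof is independent of that step, so it also confirms the main theorem of \cite{ccmn}. For $p<1$ the usual differential would not suffice even for $k=1$. The domain of the Kalton--Peck map on $\ell_p$ corresponds to $t^p\log^p(1/t)$, whereas the correct function is $t^p\log(1/t)$.
\end{remark*}

\section{What the sum constants detect --- Proof of Theorem B}\label{sec:loss}

Fix $a>0$. In this section $\omega:[1,\infty)\to[1,\infty)$ denotes a nondecreasing function with $\omega(2t)\lesssim\omega(t)$. We say that $X$ has an \emph{$\omega$-estimate} if $\|\sum x_i\|\lesssim\sum\omega(i)\|x_i\|$ for finite families in $X$. Put
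$$
\omega^\sharp(t)=(\Lg_1t)^a\,\omega(\Lg_2t),
$$
which is a function of the same kind. Split $\mathbb N$ into consecutive intervals $I_1,I_2,\dots$ of lengths $n_j=2^{2^j}$. For $i\in I_j$ we have $\Lg_1i\sim2^j$ and $\Lg_2i\sim j$, so
\begin{equation}\label{eq:sharp}
\omega^\sharp(i)\sim2^{aj}\omega(j)\qquad(i\in I_j).
\end{equation}

\begin{lemma}\label{lem:up}
If $c(n;X)\lesssim\log^an$ and $X$ has an $\omega$-estimate, then $X$ has an $\omega^\sharp$-estimate.
\end{lemma}

\begin{proof}
We have $\|\sum_ix_i\|\lesssim\sum_j\omega(j)\|\sum_{i\in I_j}x_i\|\lesssim\sum_j\omega(j)2^{aj}\sum_{i\in I_j}\|x_i\|$. Now use \eqref{eq:sharp}.
\end{proof}

Counterexamples propagate in the same way. By a \emph{sequence lattice} we mean a quasinorm on the finitely supported sequences such that $\|e_i\|=1$, and $\|x\|\leq\|y\|$ whenever $|x|\leq|y|$. It \emph{violates} $\omega$ if $\|x\|/\sum\omega(i)|x_i|$ is unbounded.

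\begin{lemma}\label{lem:down}
Let $G$ be a sequence lattice with $c(n;G)\lesssim\log^an$ that violates $\omega$. Then there is a sequence lattice $G^\sharp$ with $c(n;G^\sharp)\sim\log^an$ that violates $\omega^\sharp$.
\end{lemma}

\begin{proof}
Define $q_j\in(0,1)$ by $1/q_j=1+aj2^{-j}$, so that $n_j^{1/q_j-1}=2^{aj}$. Put
$$
\alpha(x)=\big(\|1_{I_j}x\|_{q_j}\big)_{j\geq1},\qquad\|x\|_{G^\sharp}=\|\alpha(x)\|_G.
$$
Take $x_1,\dots,x_n$ with $n\geq2$, and let $J\geq1$ be least with $n\leq n_J$. Then $2^J\sim\log n$. The $q_j$-triangle inequality, and comparison with the $\ell_1$-norm, give
$$
c\big(n;\ell_{q_j}^{n_j}\big)\leq\gamma_j:=\min(n_J,n_j)^{1/q_j-1}.
$$
For $j\leq J$ we have $\gamma_j=2^{aj}$. For $j=J+d$ with $d\geq1$ we have $\gamma_j=2^{aj2^{-d}}$. Here $j2^{-d}\leq J2^{-d}+1$, which is at most $J-d+1$ if $d\leq J/2$, and at most $2$ otherwise. In all cases
$$
\gamma_j\leq4^a\big(1+2^{aJ}2^{-a|j-J|}\big).
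$$
Let $\beta=\sum_k\alpha(x_k)$ and $S=\sum_k\|x_k\|_{G^\sharp}$. Then $\|\beta\|_G\lesssim2^{aJ}S$ and $\|\beta\|_\infty\leq S$. By the Aoki--Rolewicz theorem, the finite sections of $(2^{-a|j-J|})_j$ are bounded in $G$, uniformly in $J$. Therefore
$$
\Big\|\sum_kx_k\Big\|_{G^\sharp}\leq\|(\gamma_j\beta_j)_j\|_G\lesssim\|\beta\|_G+2^{aJ}\|\beta\|_\infty\lesssim2^{aJ}S.
$$
So $G^\sharp$ is a sequence lattice with $c(n;G^\sharp)\lesssim\log^an$. The unit vectors indexed by $I_j$ give $c(n_j;G^\sharp)\geq2^{aj}$, whence the reverse estimate.

Finally, given $y\in G$, let $x$ take the value $2^{-aj}y_j/n_j$ on $I_j$. Then $\alpha(x)=|y|$, and $\sum\omega^\sharp(i)|x_i|\sim\sum\omega(j)|y_j|$ by \eqref{eq:sharp}. Thus $G^\sharp$ violates $\omega^\sharp$.
\end{proof}

Define $\omega_{0,s}=\Lg_1^s$ and $\omega_{r+1,s}=\omega_{r,s}^\sharp$, so that
$$
\omega_{r,s}=(\Lg_1\cdot\Lg_3\cdots\Lg_{2r-1})^a\,\Lg_{2r+1}^s.
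$$

\begin{theorem}\label{thm:loss}
Let $r\geq0$. If $c(n;X)\lesssim\log^an$, then $X$ has an $\omega_{r,s}$-estimate for every $s>a$. There is a quasi-Banach space with $c(n;X)\sim\log^an$ and no $\omega_{r,a}$-estimate.
\end{theorem}

\begin{proof}
By the Aoki--Rolewicz theorem $X$ is $q$-normable for some $q>0$, so it has an $\omega$-estimate with $\omega(t)=t^{2/q}$. Since $\omega^\sharp\lesssim\omega_{0,s}$, the first assertion follows by applying Lemma~\ref{lem:up} $r+1$ times.

By Lemma~\ref{lem:lorentz} and \eqref{eq:fund}, the finitely supported vectors of $\ell(\mathbb N,f_{1,a})$ form a sequence lattice with $c(n)\sim\log^an$ that violates the constant function $1$. Since $1^\sharp=\omega_{0,a}$, it remains to apply Lemma~\ref{lem:down} $r+1$ times and take the completion.
\end{proof}

Theorem B is the case $r=1$, its last assertion being a consequence of Lemma~\ref{lem:lorentz} and Proposition~\ref{prop:free}. When $a=k$ is an integer, the example and $\ell(\mathbb N,f_{1,k})$ have equivalent sum constants. By Theorem A the former needs exactly $k+2$ Banach spaces and the latter exactly $k+1$. So no condition on the order of growth of $c(n;X)$ can replace (2).

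\section{Rounds of rotations --- Proof of Theorem C}\label{sec:hilbert}

The Serre closure of $\mathbf H$ is the same in Banach spaces as in quasi-Banach spaces, because an extension of two $B$-convex Banach spaces is isomorphic to a $B$-convex Banach space \cite[Theorem 2.6]{kalton78}. So from now on all spaces are Banach spaces.

Matrices are finite, with scalar entries. For an $m\times n$ matrix $T$, let $\|T\|_X$ be its norm from $\ell_2^n(X)$ to $\ell_2^m(X)$, and let $\|T\|=\|T\|_\K$. The \emph{regular norm} $\|T\|_{\reg}$ is the norm of the matrix $(|t_{ij}|)$. It dominates $\|T\|_X$ for every $X$, and it is at most $2$ on layers. We call $T$ a \emph{regular contraction} if $\|T\|_{\reg}\leq1$.

\subsection{Necessity}
Hilbert spaces have $h(n)\leq1$, and $h$ does not increase on passing to subspaces or quotients. So the ``only if'' part of Theorem C follows from the next lemma.

\begin{lemma}\label{lem:nec}
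If $0\neq Y\subsetneq Z$ and $X=Z/Y$, then $h(n;Z)\leq8n\,h(n;Y)\,h(n;X)$.
\end{lemma}

\begin{proof}
Let $z_0$ be in the unit ball of $\ell_2^d(Z)$. For $1\leq j\leq n$ choose $z_j\equiv U_j\cdots U_1z_0$ modulo $\ell_2^d(Y)$ with $\|z_j\|\leq2h(n;X)$. Then $y_j=U_jz_{j-1}-z_j$ lies in $\ell_2^d(Y)$ and $\|y_j\|\leq6h(n;X)$. Now use
$$
U_n\cdots U_1z_0=z_n+\sum_{j=1}^nU_n\cdots U_{j+1}y_j.\qedhere
$$
\end{proof}

The converse has two parts. We first show that a matrix which is bounded on all extensions has a special factorization. We then use the factorization to expand the matrix in short products of layers.

\subsection{Matrices that are bounded on extensions}\label{subsec:fact}
Here we work isometrically. A \emph{variety} is a class $\VV$ of Banach spaces that contains $\K$ and is closed under isometries, subspaces, quotients, finite $\ell_2$-sums and ultraproducts. Put $\|T\|_\VV=\sup_{X\in\VV}\|T\|_X$. We use the following theorem of Hernandez \cite{hernandez}; a proof is in \cite[Theorem 4.6]{pisier10}.

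\begin{theorem}[Hernandez]\label{thm:hern}
Let $\VV$ be a variety and $X$ a Banach space. If $\|T\|_X\leq K\|T\|_\VV$ for all matrices $T$, then $X$ is $K$-isomorphic to a member of $\VV$.
\end{theorem}

Let $\VV^+$ be the class of quotients of subspaces of those Banach spaces $Z$ that have a subspace $Y\in\VV$ with $Z/Y\in\VV$. Since $\ell_2$-sums and ultraproducts commute with subspaces and quotients, $\VV^+$ is a variety containing $\VV$.

\begin{defn}
A factorization $T=ANC$ is \emph{regular} if $N$, $AN$ and $NC$ are regular contractions.
\end{defn}

\begin{proposition}\label{prop:fact}
If $\|T\|_{\VV^+}\leq1$, then $T$ has a regular factorization with $\|A\|_\VV\leq7$ and $\|C\|_\VV\leq7$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one pair of spaces.} Let $T$ be $m\times n$. Consider the seminorms
$$
\rho(u)=\Big\|\sum_ju_jx_j\Big\|\quad(u\in\K^n),\qquad\tau(v)=\Big\|\sum_iv_iy_i^*\Big\|\quad(v\in\K^m),
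$$
where $(x_j)$ and $(y_i^*)$ lie in the unit balls of $\ell_2^n(X)$ and $\ell_2^m(Y^*)$ for some $X,Y\in\VV$. The set $\mathcal K$ of all pairs $(\rho^2,\tau^2)$ is convex, by closure under $\ell_2$-sums. It is compact for pointwise convergence, by closure under ultraproducts.

Let $\rho(C)^2$ be the sum of $\rho^2$ over the rows of $C$, and let $\tau(A)^2$ be the sum of $\tau^2$ over the columns of $A$. Then $\|C\|_\VV=\sup\rho(C)$ and, by transposition, $\|A\|_\VV=\sup\tau(A)$. In particular $\rho(T),\tau(T)\leq1$.

Each regular factorization of $T$ defines a continuous affine function $\rho(C)^2+\tau(A)^2$ on $\mathcal K$. These functions form a convex set, since two factorizations can be combined into
$$
A=\big(\sqrt t\,A_1\ \ \sqrt{1-t}\,A_2\big),\qquad N=N_1\oplus N_2,\qquad C=\begin{pmatrix}\sqrt t\,C_1\\ \sqrt{1-t}\,C_2\end{pmatrix}.
$$
We shall show that, whenever $\rho$ and $\tau$ are norms, some regular factorization has $\rho(C)^2+\tau(A)^2\leq20$. Averaging an arbitrary point of $\mathcal K$ with one given by norms, we then get the bound $40$ at that point. The minimax theorem provides a single factorization with the bound $49$ on all of $\mathcal K$, as required.

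\smallskip
\emph{Step 2: use of the hypothesis.} Fix norms $\rho,\tau$ as above. The spaces $X=(\K^n,\rho)$ and $Y=(\K^m,\tau)^*$ belong to $\VV$, being respectively a subspace and a quotient of members of $\VV$. Let $U$ and $V$ be the unit spheres of $\rho$ and $\tau$. Write the unit vectors of $\K^n$ and $\K^m$ as $e_j=\xi_j\bar u_j$ and $e_i=\eta_i\bar v_i$, with $\bar u_j\in U$, $\bar v_i\in V$ and $\xi_j,\eta_i>0$. Then $\sum\xi_j^2\leq1$ and $\sum\eta_i^2\leq1$.

All spaces $c_{00}$ of finitely supported functions will carry the $\ell_1$-norm. Put $K_U=\{k\in c_{00}(U):\sum_uk(u)u=0\}$, so that $c_{00}(U)/K_U=X$ isometrically, and define $K_V$ likewise. Let $M_0\in c_{00}(V\times U)$ take the value $\eta_it_{ij}\xi_j$ at $(\bar v_i,\bar u_j)$ and vanish elsewhere. We claim that
\begin{equation}\label{eq:dist}
\operatorname{dist}(M_0,K_V\otimes K_U)\leq1.
\end{equation}
By the Hahn--Banach theorem we must prove $|\langle G,M_0\rangle|\leq1$ for each function $G$ on $V\times U$ that is bounded by $1$ and annihilates $K_V\otimes K_U$.

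For $k\in K_U$, the function $v\mapsto\sum_uG(v,u)k(u)$ respects all linear relations among points of $V$. So it is the restriction of a functional $\theta k\in Y$, and $\|\theta k\|\leq\|k\|_1$. Form the pushout
$$
Z=\big(Y\oplus_1c_{00}(U)\big)\big/\{(\theta k,-k):k\in K_U\}
$$
with the quotient seminorm. Since $\|\theta\|\leq1$, it contains $Y$ isometrically, and $Z/Y=X$ isometrically. Hence $Z$ is a finite-dimensional normed space in $\VV^+$.

For $u\in U$ let $z_u$ be the class of $(0,\delta_u)$. For $v\in V$ the formula $z_v^*(y,a)=y(v)+\sum_uG(v,u)a(u)$ defines a functional on $Z$. Both have norm at most $1$, and $z_v^*(z_u)=G(v,u)$. Therefore
$$
|\langle G,M_0\rangle|=\Big|\sum_i\eta_iz_{\bar v_i}^*\Big(\sum_jt_{ij}\,\xi_jz_{\bar u_j}\Big)\Big|\leq\|T\|_Z\leq1,
$$
which proves \eqref{eq:dist}.

\smallskip
\emph{Step 3: the factorization.} Choose $M\in M_0+K_V\otimes K_U$ with $\|M\|_1\leq2$. Then
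\begin{equation}\label{eq:marg}
\sum_uM(v,u)u=\sum_uM_0(v,u)u,\qquad\sum_vM(v,u)v=\sum_vM_0(v,u)v
\end{equation}
for every $v$ and every $u$, respectively. Define $a_u,b_v\geq0$ by
$$
a_u^2=\sum_v|M(v,u)|+\sum_{j:\,\bar u_j=u}\xi_j^2,\qquad b_v^2=\sum_u|M(v,u)|+\sum_{i:\,\bar v_i=v}\eta_i^2,
$$
and keep only the finitely many $u,v$ for which these are nonzero. We define five matrices:
\begin{itemize}
\item $C_0$ has rows $a_uu$, and $A_0$ has columns $b_vv$. Thus $\rho(C_0)^2\leq3$ and $\tau(A_0)^2\leq3$.
\item $N_0$ has entry $M(v,u)/(b_va_u)$ at $(v,u)$. It is a regular contraction by the Cauchy--Schwarz inequality.
\item $Q$ has entry $\xi_j/a_{\bar u_j}$ at $(j,\bar u_j)$, and $J$ has entry $\eta_i/b_{\bar v_i}$ at $(\bar v_i,i)$. Their other entries are zero, so both are regular contractions.
\end{itemize}
Clearly $QC_0=I$ and $A_0J=I$, while \eqref{eq:marg} says that $N_0C_0=JT$ and $A_0N_0=TQ$. Put
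$$
A=2\begin{pmatrix}A_0&T\end{pmatrix},\qquad N=\frac12\begin{pmatrix}-N_0&J\\ Q&0\end{pmatrix},\qquad C=\begin{pmatrix}C_0\\ T\end{pmatrix}.
$$
Then $\|N\|_{\reg}\leq1$, $AN=(0\ \ I)$, $NC=\frac12\binom0I$ and $ANC=T$. Finally $\rho(C)^2+\tau(A)^2\leq4+16=20$.
\end{proof}

\subsection{Short products}
For $n\geq0$ let $\PP_n$ be the closure, in each size, of the set of products
$$
R_0U_1R_1\cdots U_nR_n,
$$
where the $U_i$ are layers and the $R_i$ are regular contractions of any compatible sizes. These classes consist of contractions and increase with $n$. They are closed under adjoints and direct sums, and $\PP_n\PP_m\subset\PP_{n+m}$. They are also absolutely convex in each size, because an absolutely convex combination is a direct sum multiplied on each side by a regular contraction.

The next lemma shows that the factors $R_i$ cost nothing. It is a discrete relative of the dilation theorem of Akcoglu and Sucheston \cite{as}. The vector $\zeta$ in its proof is the ``embezzling state'' of van Dam and Hayden \cite{vdh}. For a matrix $S$ write
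$$
H_S=\begin{pmatrix}0&-S^*\\ S&0\end{pmatrix}.
$$
This matrix is skew-adjoint, has the same norm as $S$, and lies in $\PP_n$ if $S$ does.

\begin{lemma}\label{lem:dil}
Let $n\geq1$ and $S\in\PP_n$. Then:
\begin{itemize}
\item[(a)] $\|S\|_X\leq h(n;X)$ for every Banach space $X$.
\item[(b)] $I+tH_S\in\sqrt{1+t^2}\,\PP_{3n}$ for every real $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that $S$ is a limit of matrices $B_1^*UB_2$, where $U$ is a product of $n$ layers and $B_1,B_2$ are isometries with nonnegative entries. Such $B_i$ are regular contractions, so this gives (a). It also gives (b), because for $S=B_1^*UB_2$ we have
$$
I+tH_S=(B_2\oplus B_1)^*(I\oplus U)\begin{pmatrix}I&-tI\\ tI&I\end{pmatrix}(I\oplus U^*)(B_2\oplus B_1),
$$
and the middle factor is $\sqrt{1+t^2}$ times a layer.

First let $R$ be a $d\times d$ regular contraction. By the converse of Schur's test \cite[Section 1]{pisier10}, we can write $|r_{ij}|=\sqrt{a_{ij}b_{ij}}$ with $a_{ij},b_{ij}\geq0$, $\sum_ia_{ij}\leq1$ and $\sum_jb_{ij}\leq1$. For the pairs with $r_{ij}\neq0$, choose subsets of $\mathbb N$ of natural density $a_{ij}$ that are disjoint for each fixed $j$. Let $\alpha_{ij}(k)$ be their increasing enumerations. Define $\beta_{ij}(k)$ likewise, from sets of density $b_{ij}$ that are disjoint for each fixed $i$.

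Fix a large $L$. On $\K^d\otimes\K^{2L}$ set
$$
M\big(e_j\otimes e_{\alpha_{ij}(k)}\big)=\sgn(r_{ij})\,e_i\otimes e_{\beta_{ij}(k)}\qquad\text{if }\alpha_{ij}(k),\beta_{ij}(k)\leq L.
$$
Send the remaining $e_j\otimes e_l$ with $l\leq L$ to distinct basis vectors with second index larger than $L$. Then complete $M$ to a unitary matrix with one nonzero entry in each row and column. Let $\zeta$ be the normalization of $\sum_{l\leq L}l^{-1/2}e_l$. As $L\to\infty$,
$$
\langle M(e_j\otimes\zeta),e_i\otimes\zeta\rangle=\frac{\sgn(r_{ij})}{\sum_{l\leq L}1/l}\sum_{k:\,\alpha_{ij}(k),\beta_{ij}(k)\leq L}\frac1{\sqrt{\alpha_{ij}(k)\beta_{ij}(k)}}\longrightarrow r_{ij},
$$
since $k/\alpha_{ij}(k)\to a_{ij}$ and $k/\beta_{ij}(k)\to b_{ij}$.

Now let $S=R_0U_1\cdots U_nR_n$. Pad the $R_i$ with zeros and the $U_i$ with identities, so that all are $d\times d$ and $S$ is a corner of their product. Construct $M_i$ from $R_i$ as above, and let it act on $\K^d\otimes(\K^{2L})^{\otimes(n+1)}$ using its own copy of $\K^{2L}$. Multiplying a layer by some $M_i$ gives a layer, so
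$$
U=M_0(U_1\otimes I)M_1\cdots(U_n\otimes I)M_n
$$
is a product of $n$ layers. Put $Bx=x\otimes\zeta^{\otimes(n+1)}$. Each copy of $\K^{2L}$ is acted on by only one factor of $U$. Hence $B^*UB$ is the product of the compressions of the factors, and it tends to $R_0U_1\cdots U_nR_n$.
\end{proof}

For real $s>0$ and $m\geq1$ define, using finite sums,
$$
|T|_{s,m}=\inf\Big\{\sum_ic_i\Big(1+\frac{n_i}m\Big)^s:\ T=\sum_ic_iS_i,\ c_i\geq0,\ S_i\in\PP_{n_i}\Big\},
$$
and write $|T|_s=|T|_{s,1}$. These are submultiplicative norms lying between $\|T\|$ and $\|T\|_{\reg}$, and
\begin{equation}\label{eq:scale}
|T|_{s,m'}\leq|T|_{s,m}\leq(m'/m)^s|T|_{s,m'}\qquad(m\leq m').
\end{equation}

The next lemma converts a small operator norm into small coefficients, at the price of longer products. It is an analogue of singular value amplification in quantum computing; compare \cite{gslw}.

\begin{lemma}\label{lem:amp}
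Let $n\geq1$ and $\lambda\geq1$. If $S\in\PP_n$ and $\|S\|\leq1/\lambda$, then $|S|_{s,\lambda^2n}\leq K_s/\lambda$, where $K_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Put $H=H_S$. If $k\geq1$ is an integer and $|t|\leq k^{-1/2}$, then Lemma~\ref{lem:dil}(b) and $H^j\in\PP_{jn}$ give
$$
|e^{tH}|_{s,kn}\leq\sqrt{1+t^2}\Big(1+\frac3k\Big)^s+\sum_{j\geq2}\frac{|t|^j}{j!}(1+j)^s\leq1+\frac Kk,
$$
with $K$ depending only on $s$. Taking $k$-th powers, $|e^{uH}|_{s,kn}\leq e^K$ for $|u|\leq\sqrt k$. Given $v\in\mathbb R$, take $k=\lceil(1+v^2)\lambda^2\rceil$ and use \eqref{eq:scale} to get
$$
|e^{v\lambda H}|_{s,\lambda^2n}\leq2^se^K(1+v^2)^s.
$$
Fix a real odd Schwartz function $\gamma$ with $\int\gamma(v)e^{ivx}\,dv=ix$ for $-1\leq x\leq1$. Since $\lambda H$ is skew-adjoint of norm at most $1$, we have $\lambda H=\int\gamma(v)e^{v\lambda H}\,dv$. Hence $|\lambda H|_{s,\lambda^2n}\leq K_s$, and $S$ is a corner of $H$.
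\end{proof}

\subsection{Each extension raises the exponent}
Part (a) below was suggested by the conversion of span programs into quantum algorithms \cite{reichardt}. The numerical exponents are not optimized.

\begin{proposition}\label{prop:gain}
Let $T=ANC$ be a regular factorization.
\begin{itemize}
\item[(a)] If $\|A\|,\|C\|\leq K$, then $|T|_{1/7}\lesssim1$.
\item[(b)] If $s\geq1/7$ and $|A|_s,|C|_s\leq K$, then $|T|_{s+1/15}\lesssim1$.
\end{itemize}
The implicit constants depend only on $K$ and $s$.
\end{proposition}

\begin{proof}
(a) Put $H=H_N$, $A'=(0\ \ A)$ and $C'=\binom C0$. Then $T=A'HC'$, and $A'H$ and $HC'$ are regular contractions. Given an integer $k\geq1$, let $W=I+k^{-1/2}H$. Since $N\in\PP_1$, Lemma~\ref{lem:dil}(b) gives $W^l\in2\PP_{3k}$ for $0\leq l\leq k$. Define
$$
\Pi=\frac1k\sum_{0\leq l<k}W^l,\qquad\Gamma=-k^{-3/2}\sum_{0\leq j<l<k}W^j.
$$
Then $H\Pi=k^{-1/2}(W^k-I)$, $I-\Pi=\Gamma H$ and $\Gamma\in\sqrt k\,\PP_{3k}$. So the matrix $T_k=(A'H)\Gamma(HC')$ satisfies
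$$
T_k\in\sqrt k\,\PP_{3k},\qquad\|T-T_k\|=\|A'H\Pi C'\|\leq3K^2k^{-1/2},
$$
and $T_1=0$. It follows that $k^{-1/2}(T_{2k}-T_k)$ lies in $3\PP_{6k}$ and has norm at most $6K^2/k$. Apply Lemma~\ref{lem:amp}, with $\lambda=k$, to a fixed multiple of it. Together with \eqref{eq:scale}, this gives
$$
|T_{2k}-T_k|_{1/7}\lesssim k^{3/7}|T_{2k}-T_k|_{1/7,\,6k^3}\lesssim k^{3/7-1/2}.
$$
Summing over $k=1,2,4,\dots$ proves (a).

(b) Put $r=s+1/15$. Take nearly optimal representations of $A$ and $C$, and group the terms with $2^j\leq1+n_i<2^{j+1}$. This gives finite sums
$$
A=\sum_{j\geq0}A_j,\qquad C=\sum_{j\geq0}C_j,\qquad A_j,C_j\in2K\,2^{-js}\,\PP_{2^{j+1}}.
$$
In particular $|A_j|_{r,2^j}$ and $|C_j|_{r,2^j}$ are $\lesssim2^{-js}$. Write $C_{\geq j}=\sum_{i\geq j}C_i$, and similarly for $A$. We claim that
\begin{equation}\label{eq:tail}
|NC_{\geq j}|_{r,2^j}\lesssim2^{-j/14}.
\end{equation}
Let $l=\lfloor j/2\rfloor$. The matrix $NC_{\geq l}$ has norm $\lesssim2^{-l/7}$. It also lies in a fixed multiple of $\PP_{2^l}$, because it equals $NC-\sum_{i<l}NC_i$ and $NC\in\PP_0$. Apply Lemma~\ref{lem:amp} with $\lambda=2^{l/7}$. Since $\lambda^22^l\leq2^j$, we get $|NC_{\geq l}|_{r,2^j}\lesssim2^{-l/7}$. The difference $NC_{\geq l}-NC_{\geq j}=\sum_{l\leq i<j}NC_i$ lies in a fixed multiple of $2^{-l/7}\PP_{2^j}$. This proves \eqref{eq:tail}.

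As $AN\in\PP_0$, the same bound holds for $A_{\geq j}N$, hence also for $A_{\geq j+1}N=A_{\geq j}N-A_jN$. Now
$$
T=\sum_{j\geq0}\big(A_j\,NC_{\geq j}+A_{\geq j+1}N\,C_j\big).
$$
By submultiplicativity and \eqref{eq:scale}, $|T|_r\lesssim\sum_j2^{jr}\,2^{-js}\,2^{-j/14}$, and this series converges.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
Let $\mathbf H_0$ be the variety of Hilbert spaces and put $\mathbf H_{k+1}=\mathbf H_k^+$. Then $\mathbf H_k\subset(\mathscr{SQE})^k\mathbf H$. Let $s_k=\frac17+\frac{k-1}{15}$. Propositions \ref{prop:fact} and \ref{prop:gain} show, by induction on $k\geq1$, that there are constants $K_k$ with
$$
|T|_{s_k}\leq K_k\|T\|_{\mathbf H_k}\qquad\text{for every matrix }T.
$$
Suppose $h(n;X)\leq Mn^a$ with $M\geq1$, and choose $k$ with $s_k\geq a$. By Lemma~\ref{lem:dil}(a),
$$
\|T\|_X\leq M|T|_{s_k}\leq MK_k\|T\|_{\mathbf H_k}
$$
for every $T$. By Theorem~\ref{thm:hern}, $X$ is isomorphic to a member of $\mathbf H_k$.
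\end{proof}

\section{Further observations}

\subsection{Banach lattices and Tsirelson space}
Let $a_2(n;X)$ be the type $2$ constant of $X$ computed with $n$ vectors. In \cite[Section 6.5]{ccmn} the authors consider, with some skepticism, the guess that polylogarithmic growth of $a_2(n;X\oplus X^*)$ implies $X\in\langle\mathbf H\rangle$. For lattices it is correct.

\begin{corollary}\label{cor:lattice}
A real Banach lattice $X$ belongs to $\langle\mathbf H\rangle$ if and only if $a_2(n;X\oplus X^*)\lesssim\log^kn$ for some $k$. In particular, the $2$-convexified Tsirelson space belongs to $\langle\mathbf H\rangle$.
\end{corollary}

\begin{proof}
Necessity is noted in \cite{ccmn} and holds for all Banach spaces. We recall the dyadic argument, which goes back to \cite{kp}. Since $h(n;X^*)=h(n;X)$, the class $\langle\mathbf H\rangle$ is self-dual. So it suffices to see that polylogarithmic growth of $a_2$ is preserved by extensions.

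Let $\pi:Z\to Z/Y$ be a quotient map with a bounded homogeneous section $b$. Take $z_1,\dots,z_{2^j}\in Z$ and independent random signs $\varepsilon_i$. Put $z_{\{i\}}=\varepsilon_iz_i$, and $z_A=b(\sum_{i\in A}\varepsilon_i\pi z_i)$ for each longer dyadic interval $A$. If $A',A''$ are the halves of $A$, let $y_A=z_{A'}+z_{A''}-z_A\in Y$. The $y_A$ of one generation are independent and symmetric, and $\sum\varepsilon_iz_i=z_{\{1,\dots,2^j\}}+\sum_Ay_A$. Estimating each of the $j$ generations separately gives $a_2(2^j;Z)\lesssim j\,a_2(2^j;Y)\,a_2(2^j;Z/Y)$.

For sufficiency fix $n$, and put
$$
\delta=\frac1{8n},\qquad\frac1q=\frac12+\delta,\qquad\frac1p=\frac12+2\delta.
$$
Order any finite family by decreasing norm and split it into dyadic blocks. This shows that the type $q$ constant of $X$ is $\lesssim\sum_j(1+j)^k2^{-j\delta}\lesssim n^{k+1}$.

Next we bound the lattice $p$-convexity constant. Let $\theta_i$ be independent with $\mathbb P(\theta_i\leq t)=\exp(-t^{-p})$ for $t>0$. For scalars $c_i$, the variable $\max\theta_i|c_i|$ is distributed as $\theta_1(\sum|c_i|^p)^{1/p}$, and $\mathbb E\theta_1\geq1$. So, if $\sum\|x_i\|^p=1$,
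\begin{align*}
\Big\|\Big(\sum|x_i|^p\Big)^{1/p}\Big\|&\leq\mathbb E\big\|\max\theta_i|x_i|\big\|\leq\mathbb E\Big\|\sum\varepsilon_i\theta_ix_i\Big\|\\
&\lesssim n^{k+1}\,\mathbb E\Big(\sum\theta_i^q\|x_i\|^q\Big)^{1/q}.
\end{align*}
We have $\sum_i\mathbb P(\theta_i\|x_i\|>t)\leq t^{-p}$. Separating the terms with $\theta_i\|x_i\|\leq1$ from the others, the last expectation is at most $(\frac q{q-p})^{1/q}+\frac p{p-1}\lesssim n$.

Thus $X$ is $p$-convex with constant $\lesssim n^{k+2}$. So is $X^*$, and hence $X$ is $p'$-concave with a constant of the same order. After a lattice renorming of distortion $\lesssim n^{2k+4}$, both constants are $1$ \cite[Propositions 1.d.4 and 1.d.8]{lt}.

To estimate $h(n;X)$ we may pass to a separable sublattice and represent it as a function space. Pisier's extrapolation theorem \cite{pisier79} says that the complexification of a function lattice which is $p$-convex and $p'$-concave with constants $1$ is a complex interpolation space $(X_0,L_2)_{2/p'}$, with $X_0$ a Banach lattice. By interpolation, a product of $n$ layers has norm at most $(2^n)^{1-2/p'}=2^{4n\delta}=\sqrt2$ for the new norm. Therefore $h(n;X)\lesssim n^{2k+4}$, and Theorem C applies.

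Finally, the $2$-convexified Tsirelson space is a Banach lattice, and both it and its dual are weak Hilbert spaces. So their $n$-dimensional subspaces are at distance $\lesssim\log n$ from $\ell_2^n$; see \cite{pisier89}.
\end{proof}

In particular, $\langle\mathbf H\rangle$ contains infinite-dimensional spaces without any copy of $\ell_2$.

\subsection{The levels of $\langle\mathbf H\rangle$}
Unlike Theorem A, Theorem C does not identify the individual levels. Its proof gives, for $k\geq1$,
$$
h(n;X)\lesssim n^{k/15}\quad\Longrightarrow\quad X\in(\mathscr{SQE})^k\mathbf H\quad\Longrightarrow\quad h(n;X)\lesssim n^{2^k-1},
$$
and we have not closed this gap. Nor do we know whether every member of $\langle\mathbf H\rangle$ is a quotient of a subspace of an iterated extension of Hilbert spaces.

\end{document}
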